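# A short proof of Araujo's theorem on seminorms with nonmaximal kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araujo proved that the algebra of bounded analytic functions on the nonarchimedean open unit disk has multiplicative seminorms whose kernel is neither zero nor maximal. We give a short proof of his theorem at full strength. It uses Weierstrass preparation and one formal infinite product, and needs no theorem on functions with prescribed zeros. We also give short proofs of his results on seminorms that share a kernel and on exceptional kernels.

## 1. Introduction

Let $K$ be an algebraically closed field, complete for a nontrivial nonarchimedean absolute value, and let $\mathbb D=\{a\in K:|a|<1\}$. Let $A=H^\infty$ be the algebra of power series $h=\sum h_nz^n$ with $\|h\|=\sup|h_n|<\infty$. Its Berkovich space $\mathfrak M$ consists of the multiplicative ultrametric seminorms $\varphi\le\|\cdot\|$ that extend the absolute value of $K$. It is compact and Hausdorff for pointwise convergence.

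A *disk* is a set $D=D(a,t)=\{b:|b-a|\le t\}$ with $a\in\mathbb D$ and $0<t<1$. Put $\zeta_D(h)=\sup_D|h|$. Following [1], let $\mathfrak M_0$ be the set of seminorms
$$\lim_{\mathfrak u}\zeta_{D(a_n,t_n)},$$
where $|a_n|\to1$ and $\mathfrak u$ is a nonprincipal ultrafilter on $\mathbb N$. Such a limit belongs to $\mathfrak M_0'$ if, for some $C\in\mathfrak u$, the disks indexed by $C$ are pairwise disjoint and their centres are *regular*:
$$\inf_{n\in C}\ \prod_{m\in C,\ m\ne n}|a_n-a_m|>0.$$

The main theorem of [1] is the following.

**Theorem A** (Araujo [1, Theorem 2.1]). *Let $\varphi\in\mathfrak M_0$, let $0\ne f\in\ker\varphi$, and let $0<r<\|f\|$. Then there is $\psi\in\mathfrak M_0'$ with nonzero nonmaximal kernel such that $\varphi\le\psi$ and $\psi(f)=r$.*

### Previous work

Van der Put [6] asked whether $A$ has a nonzero nonmaximal closed prime ideal. Escassut [3] showed that it does. He also proved that the Gauss norm is the only norm in $\mathfrak M$ extending the Gauss norm on polynomials. Araujo [1] then showed that nonzero nonmaximal primes occur as kernels of points of $\mathfrak M$. His construction is presented in Escassut's survey [4]. I know of no simpler proof of the full Theorem A in the literature.

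The difficult point is to show that $\ker\psi\ne0$. Zeros cannot in general be prescribed exactly unless $K$ is spherically complete (Lazard [5]). Araujo therefore constructs bounded functions with approximately prescribed zeros [1, Lemmas 5.1–5.4 and Proposition 5.5]. He solves a sequence of Vandermonde systems, tracks the Newton polygons through the induction, and then locates the zeros of the limit. One could instead quote Escassut's uniqueness theorem, but that theorem contains the difficulty.

### What is new

The theorems are Araujo's, and the contribution here is their proofs.

* **The construction of zeros is removed from Theorem A.** Dividing $f$ by suitable polynomials gives functions $f_i$ with $f_i(0)=1$ and norm close to $1$. Then
$$g=\prod_{i\ge1}\bigl(1-(1-f_i)^i\bigr)$$
is a nonzero element of $\ker\psi$. The verification takes a few lines (Lemma 2), and it also reproves Escassut's uniqueness theorem.
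* **One exact formula replaces the circle-by-circle asymptotics of [1, §3].** This is the classical Poisson–Jensen formula, proved in Lemma 1.
* **The further results on kernels become short.** Section 3, which is not needed for Theorem A, reproves Theorems 2.2, 2.4 and 2.11 and Corollaries 2.5 and 2.7 of [1]. The original proof of Theorem 2.11 takes most of [1, §8] and has seven intermediate claims.

We keep two ideas from Araujo's proof of Theorem A: enlarging disks by the intermediate value theorem, and deducing regularity from the zeros of $f$. Multiplying tails of a function is a familiar device for complex Blaschke products, and modifying factors to force convergence goes back to Weierstrass.

## 2. Proof of Theorem A

Two disks are either nested or disjoint, and every point of a disk is a centre. We use two textbook facts; see [2, §2] or [7, Chapter 6].

**(F1)** The norms $\|\cdot\|$ and $\zeta_D$ are multiplicative, and $\|h\|=\sup_{\mathbb D}|h|$. For $w\in\mathbb D$ and $D=D(a,t)$, we have $\|z-w\|=1$ and
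$$d(D,w):=\zeta_D(z-w)=\max(t,|a-w|)<1.$$

**(F2)** (Weierstrass preparation.) Let $0\ne h\in A$ and $0<\rho<1$. Then $h$ has finitely many zeros $w$ in $D(0,\rho)$, and
$$h=u_\rho\prod_{|w|\le\rho}(z-w),$$
where $u_\rho\in A$ and $|u_\rho|$ is a nonzero constant on $D(0,\rho)$. Zeros are always counted with multiplicity.

We also use a remark about formal products.

**(P)** Suppose that $g_i\in A$, $g_i\equiv1\pmod{z^i}$ for $i\ge1$, and $\prod\|g_i\|<\infty$. Each coefficient of the partial products is eventually constant. Hence $g=\prod g_i$ is a power series with $g(0)=1$ and $\|g\|\le\prod\|g_i\|$. The same holds for every tail of the product.

**Lemma 1.** *In (F2), $\|u_\rho\|=\|h\|$, and $|u_\rho(0)|\to\|h\|$ as $\rho\to1$. For every disk $D$,*
$$\zeta_D(h)=\|h\|\prod_{h(w)=0}d(D,w).\tag{1}$$

*Proof.* Each factor $z-w$ has norm $1$, so
$$\zeta_{D(0,\rho)}(h)\le|u_\rho(0)|\le\|u_\rho\|=\|h\|.$$
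The left side tends to $\|h\|$. Once $D\subset D(0,\rho)$, we have $\zeta_D(h)=|u_\rho(0)|\prod_{|w|\le\rho}d(D,w)$. Let $\rho\to1$. ∎

**Lemma 2.** *If $\psi\in\mathfrak M$, $\psi(z)=1$ and $\psi\ne\|\cdot\|$, then $\ker\psi\neq0$.*

*Proof.* Choose $f\ne0$ with $\theta:=\psi(f)/\|f\|<1$, and apply (F2) to $f$. By Lemma 1, for each $i\ge1$ we can take $\rho$ so close to $1$ that $f_i=u_\rho/u_\rho(0)$ satisfies
$$f_i(0)=1,\qquad 1\le\|f_i\|^i\le\exp(2^{-i}).$$
Since $\psi(z-w)=1=\|z-w\|$ for all $w\in\mathbb D$, we have $\psi(f_i)=\theta\|f_i\|$. Put
$$g_i=1-(1-f_i)^i=f_i\sum_{j=0}^{i-1}(1-f_i)^j.$$
The first expression gives $g_i\equiv1\pmod{z^i}$. The second gives
$$\|g_i\|\le\exp(2^{-i}),\qquad \psi(g_i)\le\theta\exp(2^{-i}).$$
By (P), $g=\prod g_i$ is a nonzero element of $A$, and for every $N$,
$$\psi(g)\le\prod_{i\le N}\psi(g_i)\prod_{i>N}\|g_i\|\le e\,\theta^N.$$
Thus $\psi(g)=0$. ∎

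**Proof of Theorem A.** Call $E$ a *level disk* if it contains a zero of $f$ and $\zeta_E(f)=r$.

*Step 1: level disks are disjoint and have regular centres.* If a disk containing a zero of $f$ is strictly enlarged, the factor of that zero in (1) strictly increases, and no factor decreases. So distinct level disks are not nested, and are therefore disjoint. List them as $E_1,E_2,\dots$, and choose a zero $v_k\in E_k$ of $f$ as the centre of $E_k$. By (1),
$$\prod_{l\ne k}|v_k-v_l|=\prod_{l\ne k}d(E_k,v_l)\ge\prod_{f(w)=0}d(E_k,w)=\frac r{\|f\|}.$$

*Step 2: every disk $D(a,s)$ with $\zeta_{D(a,s)}(f)<r$ lies in a level disk.* The function $t\mapsto\zeta_{D(a,t)}(f)$ is continuous, because only finitely many factors of (1) vary on each interval $(0,\rho]$ with $\rho<1$. It tends to $\|f\|$ as $t\to1$, so it equals $r$ at some $t>s$. The disk $D(a,t)$ contains a zero of $f$, since otherwise no factor would change between $s$ and $t$.

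*Step 3: passing to the limit.* Write $\varphi=\lim_{\mathfrak u}\zeta_{D_n}$, with $D_n=D(a_n,s_n)$ and $|a_n|\to1$. Since $\varphi(f)=0$, Step 2 gives inclusions $D_n\subset E_{\kappa(n)}$ for $\mathfrak u$-almost all $n$. The map $\kappa$ has finite fibres because $|a_n|\to1$. Hence there are infinitely many level disks, and the ultrafilter $\mathfrak v=\{S:\kappa^{-1}(S)\in\mathfrak u\}$ is nonprincipal. Also $|v_k|\to1$, since the $v_k$ are distinct zeros of $f$. By Step 1,
$$\psi:=\lim_{\mathfrak v}\zeta_{E_k}=\lim_{\mathfrak u}\zeta_{E_{\kappa(n)}}$$
belongs to $\mathfrak M_0'$. By construction $\varphi\le\psi$ and $\psi(f)=r$. Thus $\ker\psi\subsetneq\ker\varphi\subsetneq A$, so $\ker\psi$ is not maximal. Finally, $\psi(z)=1$ and $\psi(f)<\|f\|$, so $\ker\psi\ne0$ by Lemma 2. ∎

**Example.** The hypotheses can be met over every $K$. Choose $a_n\in\mathbb D$ with $|a_n|^n\ge\exp(-2^{-n})$. By (P), $f=\prod_n(1-(z/a_n)^n)$ is a nonzero element of $A$ vanishing at each $a_n$. By (1), it lies in the kernel of $\lim_{\mathfrak u}\zeta_{D(a_n,2^{-n})}$. So points of $\mathfrak M$ with nonzero nonmaximal kernel exist.

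## 3. Shared kernels and exceptional kernels

Let $\mathfrak u$ be a nonprincipal ultrafilter. Suppose that the points $a_n\in\mathbb D$ and integers $k_n\ge1$ satisfy
$$B:=\sup_n\sum_{m\ne n}k_m\log\frac1{|a_n-a_m|}<\infty.\tag{2}$$
Araujo requires this only for indices in some member of $\mathfrak u$, which is equivalent after reindexing. For $0<x<\infty$, put
$$D_n(x)=D(a_n,e^{-x/k_n}),\qquad\psi_x=\lim_{\mathfrak u}\zeta_{D_n(x)}.$$
These seminorms decrease as $x$ increases, so they have pointwise limits $\psi_0,\psi_\infty\in\mathfrak M$. In the notation of [1], $\psi_x=\zeta^{\mathbf k,e^{-x}}_{\mathbf a,\mathfrak u}$, and $\mathfrak M_1$ is the set of all such seminorms with $0<x<\infty$.

Let $(\psi'_y)$ be any second family of this kind, with data $\mathfrak u',a'_m,k'_m,B',D'_m(y)$.

**Theorem B** (Araujo [1, Theorems 2.4, 2.11 and Corollaries 2.5, 2.7]).

*(a) The map $x\mapsto\psi_x$ is a homeomorphism of $[0,\infty]$ onto its image. The $\psi_x$ with $0\le x<\infty$ all have the same kernel. It is nonzero and strictly contained in $\ker\psi_\infty$.*

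*(b) If $\ker\psi_\infty=\ker\psi'_\infty$, then $\psi_\infty=\psi'_\infty$.*

*(c) For $0\le y<\infty$, we have $\ker\psi_\infty\ne\ker\psi'_y$.*

### Reduction to divisors

A *divisor* will mean a function $\mu:\mathbb D\to\mathbb Z_{\ge0}$ with $\sum\mu(w)(1-|w|)<\infty$. Put
$$G(D,\mu)=\sum_w\mu(w)\log\frac1{d(D,w)}.$$
By (1) with $D=D(0,1/2)$, the zeros of any nonzero $h\in A$ form a divisor $\operatorname{div}h$. Formula (1) then reads $\zeta_D(h)=\|h\|e^{-G(D,\operatorname{div}h)}$.

Taking $n=1$ in (2) shows that $|a_1-a_m|\to1$, so $|a_1-a_m|=|a_m|$ for large $m$. Hence $|a_m|\to1$, and
$$\sigma_C=\sum_{n\in C}k_n[a_n]$$
is a divisor for every $C\subset\mathbb N$.

Define $V_x(\mu)=\lim_{\mathfrak u}G(D_n(x),\mu)\in[0,\infty]$ for $0<x<\infty$, and $V_\infty(\mu)=\sup_xV_x(\mu)$. Define $V'_y$ likewise for the second family.

**Lemma 3.** *For every divisor $\mu$ there is a nonzero $g\in A$ such that*
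$$\psi_x(g)=\|g\|e^{-V_x(\mu)},\qquad\psi'_y(g)=\|g\|e^{-V'_y(\mu)}\qquad(0<x,y\le\infty).$$

*Proof.* Split the points of $\mu$, listed with multiplicity, into finite blocks $Z_0,Z_1,\dots$ with $\sum_{w\in Z_i}\log(1/|w|)\le2^{-i}$ for $i\ge1$.

For $w\in Z_i$ with $i\ge1$, choose $b\in K$ with $|w|^2<|b|<|w|$ and with $|b|$ different from all $|a_n|$ and $|a'_m|$. This is possible because $|K^\times|$ is dense and only finitely many values in the interval are excluded. Put
$$Q_{i,w}(z)=1+\frac zw+\dots+\Bigl(\frac zw\Bigr)^{i-1}+\Bigl(\frac zb\Bigr)^i.$$
The polynomial $Q_{i,w}(bz)$ is monic, has constant term $1$, and has coefficients of absolute value at most $1$. So every root of $Q_{i,w}$ has absolute value $|b|$. Moreover, $(1-z/w)Q_{i,w}$ is congruent to $1$ modulo $z^i$ and has norm at most $|w|^{-2i-1}$. Since $\sum(2i+1)2^{-i}<\infty$, (P) gives a nonzero element
$$g=\prod_{w\in Z_0}(z-w)\ \prod_{i\ge1}\prod_{w\in Z_i}(1-z/w)\,Q_{i,w}\ \in A.$$

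The tails $T_N=\prod_{i\ge N}(\cdots)$ have norms bounded by a constant $M$, so $|T_N(a)-1|\le M|a|^N$. At any given $a\in\mathbb D$ they are therefore eventually nonzero. It follows that $\operatorname{div}g=\mu+\nu$, where $\nu$ counts the roots of the $Q_{i,w}$.

If $D$ is centred at a point $a$ of either sequence, the choice of $b$ gives
$$0\le G(D,\nu)\le\sum_w\nu(w)\log\frac1{\max(|a|,|w|)}.$$
The right side tends to $0$ as $|a|\to1$, by dominated convergence. Now apply (1). ∎

We will repeatedly use the formula
$$G(D_n(x),\mu)=\sum_w\mu(w)\min\Bigl(\frac x{k_n},\ \log\frac1{|a_n-w|}\Bigr).\tag{3}$$
Together with (2), it gives
$$x\le V_x(\sigma_C)\le x+B\qquad(C\in\mathfrak u).\tag{4}$$

**Lemma 4.** *Suppose $\ker\psi_\infty\subset\ker\psi'_\infty$. Given $C\in\mathfrak u$ and $0<x<\infty$, there is $0<y<\infty$ such that $\mathfrak u'$-almost every disk $D'_m(y)$ lies in some $D_n(x)$ with $n\in C$.*

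*Proof.* By (4), $V_\infty(\sigma_C)=\infty$. Lemma 3 and the hypothesis give $V'_\infty(\sigma_C)=\infty$. So for some $y$ we have $G(D'_m(y),\sigma_C)>x+B$ for almost all $m$.

Fix such an $m$, and choose $n\in C$ with $a_n$ nearest to $a'_m$. This is possible since $|a_n|\to1$. For the other $j\in C$ we have $|a'_m-a_j|\ge|a_n-a_j|$, so by (2) their total contribution to $G(D'_m(y),\sigma_C)$ is at most $B$. Thus $a_n$ contributes more than $x$. This means that $d(D'_m(y),a_n)<e^{-x/k_n}$, so $D'_m(y)\subset D_n(x)$. ∎

### Proof of Theorem B

**(a)** By (3), for $0<x\le y<\infty$ and every divisor $\mu$,
$$V_x(\mu)\le V_y(\mu)\le(y/x)V_x(\mu).$$
Applied to $\mu=\operatorname{div}h$, this proves continuity and equality of kernels on $(0,\infty)$. Continuity at the endpoints holds by definition, and $\psi_0=\sup_{x>0}\psi_x$ has the same kernel.

By (3) and (4), $V_x(\sigma_{\mathbb N})-x$ is finite and nondecreasing. Let $g$ correspond to $\sigma_{\mathbb N}$ in Lemma 3. Then $\psi_x(g)$ decreases strictly to $\psi_\infty(g)=0$. This proves the strict inclusion of kernels. It also proves injectivity, so the map is a homeomorphism onto its image by compactness. Finally, $\psi_1(z)=1$ and $\psi_1(g)<\|g\|$, so the common kernel is nonzero by Lemma 2.

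**(b)** Let $h\in A$, $0<x<\infty$ and $c>\psi_x(h)$. Apply Lemma 4 to $C=\{n:\zeta_{D_n(x)}(h)<c\}$. It gives $\psi'_\infty(h)\le\psi'_y(h)\le c$. Hence $\psi'_\infty\le\psi_\infty$, and equality follows by symmetry.

**(c)** By (a), we may take $y=1$. Suppose that $\ker\psi_\infty=\ker\psi'_1$. Then Lemma 4 applies, and Lemma 3 shows that for every divisor $\mu$,
$$V_\infty(\mu)<\infty\iff V'_1(\mu)<\infty.\tag{5}$$
We construct a divisor that violates (5).

Let $\tau=\sum k'_m[a'_m]$ and $F_n(x)=G(D_n(x),\tau)$. By (4) for the second family, $V'_1(\tau)<\infty$. Hence $V_\infty(\tau)<\infty$. Choose $x_i\to\infty$ with
$$x_i\ge B+1,\qquad V_\infty(\tau)-V_{x_i}(\tau)<2^{-i}\qquad(i\ge1).$$
Then
$$C_i=\{n:F_n(2x_i)-F_n(x_i)<2^{-i}\}\in\mathfrak u.$$
Let $\tau_{n,i}$ be the restriction of $\tau$ to $D_n(2x_i)$ if $n\in C_i$, and $0$ otherwise. Put
$$\mu_n=\sum_i\tau_{n,i},\qquad\mu=\sum_n\mu_n.$$

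For $w\in D_n(2x_i)$ and $x\ge2x_i$, the minimum in (3) is at least twice its value at $x_i$. Therefore
$$G(D_n(x),\tau_{n,i})\le2\bigl(F_n(x)-F_n(x_i)\bigr)\qquad(x\ge2x_i).\tag{6}$$
In particular, writing $\deg$ for total multiplicity, we have for all $n$ and $i$
$$\frac{2x_i}{k_n}\deg\tau_{n,i}=G(D_n(2x_i),\tau_{n,i})\le2^{1-i}.\tag{7}$$
So $\deg\mu_n\le k_n$. Also $\mu_n$ is supported in $D_n(B+1)$, which by (2) contains no $a_j$ with $j\ne n$. Thus a point $w$ of $\mu_j$ satisfies $|a_n-w|=|a_n-a_j|$ for $n\ne j$, and (2) gives
$$\sum_{j\ne n}\sum_w\mu_j(w)\log\frac1{|a_n-w|}\le B.$$
Taking $n=1$ shows that $\mu$ is a divisor, just as for $\sigma_C$. The same inequality gives $G(D_n(x),\mu-\mu_n)\le B$ for all $n$ and $x$.

Now fix $x$. If $2x_i\ge x$, then (7) gives $G(D_n(x),\tau_{n,i})\le2^{1-i}$ for all $n$. For the finitely many other $i$, (6) and the choice of $x_i$ give the same bound for $\mathfrak u$-almost all $n$. Summing, we obtain $V_x(\mu)\le B+2$. Hence $V_\infty(\mu)<\infty$.

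On the other hand, Lemma 4 shows that for each $i$, $\mathfrak u'$-almost every $a'_m$ lies in $\bigcup_{n\in C_i}D_n(2x_i)$. So for each $N$ we have $\mu(a'_m)\ge Nk'_m$ for almost all $m$, which gives $V'_1(\mu)\ge N$. Thus $V'_1(\mu)=\infty$, contradicting (5). ∎

**Corollary C** (Araujo [1, Theorem 2.2]). *Let $(a_n)$ be regular on a member of the nonprincipal ultrafilter $\mathfrak u$, and put $\delta(h)=\lim_{\mathfrak u}|h(a_n)|$. There is a compact, connected, totally ordered subset of $\mathfrak M$ with minimum $\delta$ and maximum $\|\cdot\|$, all of whose other points have nonzero nonmaximal kernel.*

*Proof.* Reindex so that (2) holds with $k_n=1$. Let $L$ be the closure of the set of all limits $\lim_{\mathfrak u}\zeta_{D(a_n,t_n)}$. It is compact. Any two sequences of radii are comparable along $\mathfrak u$, and the order on $\mathfrak M$ is closed, so $L$ is totally ordered.

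Writing $h=h(a)+(z-a)h_1$ gives
$$|h(a)|\le\zeta_{D(a,t)}(h)\le\max(|h(a)|,t\|h\|).$$
Hence $\min L=\psi_\infty=\delta$. Taking $t_n\ge|a_n|$ gives $\max L=\|\cdot\|$.

Suppose $\varphi_1,\varphi_2\in L$ and $\varphi_1(h)<r<\varphi_2(h)$. The intermediate value argument of Step 2 gives a point of $L$ with value $r$ at $h$. So $L$ is densely ordered. Its compact topology refines the Hausdorff order topology, so the two agree. A compact densely ordered space is connected.

Finally, let $\varphi\in L$ differ from both endpoints. Since $\varphi(z)=1$, Lemma 2 gives $\ker\varphi\ne0$. Since $\varphi\ne\inf_x\psi_x$, we have $\varphi\ge\psi_x$ for some finite $x$. By Theorem B(a), $\ker\varphi\subset\ker\psi_x\subsetneq\ker\delta$, so $\ker\varphi$ is not maximal. ∎
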